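\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PsAut}{\mathrm{PsAut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Bigc}{\mathrm{Big}}
\newcommand{\Nefe}{\mathrm{Nef}^e}
\newcommand{\Mov}{\overline{\mathrm{Mov}}}
\newcommand{\Move}{\overline{\mathrm{Mov}}{}^e}
\newcommand{\NE}{\overline{\mathrm{NE}}}
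\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Equivalence of the cone conjectures]{A short proof of the equivalence of the cone conjectures for Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gachet, Lin, Stenger and Wang showed that, if good minimal models exist, then the movable and the effective cone conjectures for a klt Calabi--Yau pair are equivalent to each other and to two statements about individual chambers. We give a short proof of their theorem. It does not use Shokurov's geography of log models, Looijenga's theorem on fundamental domains, or descent for the nef cone conjecture. The finiteness of Mori chambers is reduced, by an elementary induction, to a statement about a single line segment. The fundamental domains come from Dickson's lemma.
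\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relations between several forms of the following conjecture.

\begin{conjecture*}[Kawamata--Morrison--Totaro cone conjecture]
For a klt Calabi--Yau pair $(X,\Delta)$, each of the following actions has a rational polyhedral fundamental domain:
\begin{enumerate}
\item the action of $\Aut^*(X,\Delta)$ on $\Nefe(X)$;
\item the action of $\PsAut^*(X,\Delta)$ on $\Move(X)$.
\end{enumerate}
\end{conjecture*}

\noindent The cones $\Nefe(X)$ and $\Move(X)$ are the intersections of the effective cone $\Eff(X)\subset N^1(X)_\RR$ with the nef cone and with the closed movable cone. The groups $\Aut(X,\Delta)$ and $\PsAut(X,\Delta)$ consist of the automorphisms and pseudo-automorphisms that preserve $\Supp\Delta$. A star denotes the image in $\GL(N^1(X)_\RR)$.

The conjecture goes back to \cite{Mo93,Ka97,To10}. Gachet, Lin, Stenger and Wang \cite{GLSW24} proposed an analogue for $\Eff(X)$ and proved that it is equivalent to part (2) when good minimal models exist. Our purpose is to give a simpler proof of their main theorem, which is Theorem~\ref{thm-main} below.

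\subsection{Finiteness of Mori chambers}

Let $f\colon X\dto Y$ be a $\QQ$-factorial birational contraction (QBC), and let $\Exc(f)$ be the set of prime divisors that it contracts. If $\Exc(f)$ is empty, then $f$ is a small $\QQ$-factorial modification (SQM). As in \cite{HK00,GLSW24}, the \emph{Mori chamber} of $f$ is the convex cone
\[
C_f:=f^*\Nefe(Y)+\sum_{P\in\Exc(f)}\RR_{\ge0}[P]\ \subset\ \Eff(X).
\]
The main difficulty of the theorem lies in the next statement. In \cite[Proposition 4.13]{GLSW24}, a version of it is deduced from the geography of log models. We prove it directly.

\begin{proposition}\label{prop-finite}
Let $(X,\Delta)$ be a klt Calabi--Yau pair, and suppose that good minimal models exist in dimension $\dim X$. Let $\Pi\subset\Eff(X)$ be a rational polyhedral cone. Then finitely many Mori chambers cover $\Pi$, and $\Pi\cap C_f$ is rational polyhedral for every QBC $f$.
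\end{proposition}

\subsection{The four cone conjectures}

Throughout, we put $G:=\PsAut^*(X,\Delta)$ and write $G_f$ for the stabilizer of $C_f$ in $G$.

\begin{definition}[\cite{GLSW24}]
The \emph{movable}, \emph{effective}, \emph{nef} and \emph{$f$-Mori chamber cone conjectures} for $(X,\Delta)$ ask for a rational polyhedral fundamental domain for the action of, respectively,
\[
G \text{ on } \Move(X),\qquad G \text{ on } \Eff(X),\qquad
\Aut^*(X,\Delta) \text{ on } \Nefe(X),\qquad G_f \text{ on } C_f .
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{GLSW24}}]\label{thm-main}
Let $(X,\Delta)$ be a klt Calabi--Yau pair, and suppose that good minimal models exist in dimension $\dim X$ (Definition~\ref{def-gmm}). The following are equivalent.
\begin{enumerate}
\item The pair $(X,\Delta)$ satisfies the movable cone conjecture.
\item The pair $(X,\Delta)$ satisfies the effective cone conjecture.
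\item
\begin{enumerate}
\item For every SQM $\alpha\colon X\dto X'$, the pair $(X',\alpha_*\Delta)$ satisfies the nef cone conjecture.
\item These pairs $(X',\alpha_*\Delta)$ fall into finitely many isomorphism classes.
\end{enumerate}
\item
\begin{enumerate}
\item For every QBC $f\colon X\dto Y$, the $f$-Mori chamber cone conjecture is true.
\item The pairs $(Y,f_*\Delta)$ fall into finitely many isomorphism classes.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof applies the hypothesis only to pairs whose underlying variety is $X$ itself. It is valid whether isomorphisms of pairs are required to match the boundaries or only their supports.

\subsection{Comparison with earlier proofs and relation to other works}

The implication $(1)\Rightarrow(3\mathrm b)$ is due to Cascini--Lazi\'c \cite{CL14} and Li--Zhao \cite{LZ22}, and $(2)\Rightarrow(1)$ follows from \cite[Theorem 1.3]{LZ22}. Xu \cite{Xu24} obtained $(1)\Rightarrow(3\mathrm a)$ independently of \cite{GLSW24}, assuming minimal models and non-vanishing. Choi, Li, Li and Zhou \cite{CLLZ25} extended the main equivalences to Morrison--Kawamata dream fiber spaces. The papers \cite{LZ22,Xu24,GLSW24,CLLZ25} all combine a version of Shokurov's geography of log models \cite{Sh96,SC11} with Looijenga's theory of actions of polyhedral type \cite{Lo14}. Our proof differs from that of \cite{GLSW24} in three places.

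\begin{itemize}
\item \emph{Finiteness of chambers.} The geography theorem, as used in \cite{GLSW24} and proved in \cite{LZ22}, needs relative good minimal models. These come from \cite{HX13} and from good minimal models in lower dimensions. We prove only a statement about one segment (Lemma~\ref{lem-segment}). The induction that follows (Lemma~\ref{lem-sequence}) is pure convexity, and it never changes the variety or the base. The Shokurov--Birkar polytope of nef boundaries \cite{Bi11} is not needed either.
\item \emph{Fundamental domains.} We need one criterion, Proposition~\ref{prop-domain}, and we prove it from Dickson's lemma.
\item \emph{Reaching the effective cone.} In \cite{GLSW24} one goes from (1) to (2) through (3) and (4). This involves factoring contractions, descending actions to faces of a cone, and descending the nef cone conjecture along birational morphisms. We prove $(1)\Rightarrow(2)$ directly by looking only at big classes, and those three steps disappear.
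\end{itemize}

Apart from textbook facts, the results that we quote are Dickson's lemma and the four theorems of \S\ref{ssec-mmp}. Each of the four concerns a single divisor or a single pair, and each also enters the original proof.

Several ideas are borrowed. Lemma~\ref{lem-max} is a variant of \cite[Lemma 1.5]{Ka97}, \cite[Lemma 1.7]{HK00} and \cite[Lemma 4.2]{GLSW24}. It treats chambers as domains of linearity of Nakayama's negative part \cite{Na04}, a point of view found in \cite{KKL12}. Lemma~\ref{lem-cover} is essentially \cite[Proposition 4.11]{GLSW24}. Working over an ample model and bounding the lengths of extremal rays, as in Lemma~\ref{lem-segment}, is a standard device for proving finiteness of models; see \cite{Sh96}, \cite[Section 7]{BCHM10} and \cite{Bi11}. The statement of Proposition~\ref{prop-domain} and the Dirichlet domain in its proof are taken from Looijenga \cite[4.1 and 4.14]{Lo14}. Our proof of $(2)\Rightarrow(4)$ applies to every chamber the argument given for the nef cone in \cite[\S6.3]{GLSW24} and \cite{Xu24}. Adding exceptional divisors to a fundamental domain, and summing the domains of finitely many chambers, both appear in \cite[\S\S6.1--6.2]{GLSW24}. Our contribution is the proof of Proposition~\ref{prop-finite} and the shorter route to the theorem. We do not revisit \cite[Theorem 6.1]{GLSW24}, which gives separate hypotheses for the individual implications.

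\subsection*{Organization of the paper}
Section~\ref{sec-prelim} fixes notation and states the quoted theorems. Section~\ref{sec-convex} constructs fundamental domains. Proposition~\ref{prop-finite} is proved in Section~\ref{sec-chambers}, and Theorem~\ref{thm-main} in Section~\ref{sec-proof}.

\section{Notation and preliminaries}\label{sec-prelim}

Varieties are normal and projective over $\CC$. Divisors have real coefficients, and we often use the same letter for a divisor and its numerical class. As in \cite{GLSW24}, a \emph{pair} $(X,\Delta)$ consists of a $\QQ$-factorial variety and an effective divisor, and it is \emph{Calabi--Yau} if $K_X+\Delta\equiv0$.

\subsection{Cones of divisors}

The cone $\Eff(X)$ consists of the classes of effective divisors. It is a union of rational polyhedral cones, its closure contains no line, and its interior is the big cone $\Bigc(X)$. A Cartier divisor is \emph{movable} if some positive multiple has a nonempty linear system without fixed components. The closed convex cone generated by the classes of such divisors is $\Mov(X)$.

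\subsection{Birational contractions}\label{ssec-contr}

Let $X$ be $\QQ$-factorial. A \emph{QBC} is a birational map $f\colon X\dto Y$ to a $\QQ$-factorial variety such that $f^{-1}$ contracts no divisor. Choose a smooth variety $W$ with birational morphisms $p\colon W\to X$ and $q=f\circ p\colon W\to Y$. On divisors, set $f_*=q_*p^*$ and $f^*=p_*q^*$. Both maps preserve effectivity and bigness. The map $f_*$ is the strict transform, so it is compatible with composition of QBCs, and $f_*f^*=\id$. For a divisor $D$ on $X$, define
\[
N_f(D):=p^*D-q^*f_*D,\qquad E_f(D):=p_*N_f(D)=D-f^*f_*D .
\]
The divisor $N_f(D)$ is $q$-exceptional, and the components of $E_f(D)$ belong to $\Exc(f)$. When several contractions are compared, we compute these divisors on a common $W$. Equalities and inequalities between them do not depend on the choice of $W$.

If $D\equiv0$, then the negativity lemma (Theorem~\ref{thm-neg}), applied to $q$ and $\pm N_f(D)$, gives $N_f(D)=0$. Hence $f_*D\equiv0$, and the same holds with $p$ in place of $f$. So $f_*$ and $f^*$ act on numerical classes, and \emph{the divisors $N_f(D)$ and $E_f(D)$ depend only on the class of $D$}. The coefficients of $N_f$ are finitely many rational linear forms on $N^1(X)_\RR$. If $(X,\Delta)$ is a klt Calabi--Yau pair, then $N_f(K_X+\Delta)=0$, so $(Y,f_*\Delta)$ is a klt Calabi--Yau pair too.

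A \emph{pseudo-automorphism} is an SQM $\gamma\colon X\dto X$. The map $\gamma^*=(\gamma^{-1})_*$ preserves $\Eff(X)$, $\Mov(X)$, and the lattice $p_*N^1(W)$ of classes of integral Weil divisors. For every QBC $f$ we have $(f\gamma)^*=\gamma^*f^*$, and therefore
\begin{equation}\label{eq-equiv}
\gamma^*C_f=C_{f\gamma}.
\end{equation}

\subsection{Results from the minimal model program}\label{ssec-mmp}

\begin{definition}\label{def-gmm}
A \emph{good minimal model} of a klt pair $(X,\Theta)$ is a QBC $f\colon X\dto Y$ with the following two properties.
\begin{enumerate}
\item The discrepancy of each $P\in\Exc(f)$ strictly increases. Equivalently, each such $P$ has positive coefficient in $E_f(K_X+\Theta)$.
\item The divisor $K_Y+f_*\Theta$ is semiample: it is $\RR$-linearly equivalent to $\pi^*H$, for a surjective morphism $\pi\colon Y\to Z$ and an ample $\RR$-Cartier divisor $H$ on $Z$.
\end{enumerate}
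\emph{Good minimal models exist in dimension $n$} if every $n$-dimensional klt pair $(X,\Theta)$ has one whenever $K_X+\Theta$ is $\RR$-linearly equivalent to an effective divisor.
\end{definition}

\begin{theorem}[{Negativity lemma; \cite[Lemma 3.39]{KM98}, \cite[Lemma 3.6.2]{BCHM10}}]\label{thm-neg}
Let $r\colon W\to Y$ be a birational morphism and $F$ an $\RR$-Cartier divisor on $W$. If $-F$ is $r$-nef and $r_*F\ge0$, then $F\ge0$.
\end{theorem}

\begin{theorem}[{Cone theorem; \cite[Theorem 3.7]{KM98}, \cite[Theorem 1.1]{Fu11}}]\label{thm-cone}
Let $(Y,\Theta)$ be a klt pair of dimension $n$. There are curves $\Gamma_j$ with $0<-(K_Y+\Theta)\cdot\Gamma_j\le2n$ such that
\[
\NE(Y)=\NE(Y)_{K_Y+\Theta\ge0}+\sum\nolimits_j\RR_{\ge0}[\Gamma_j].
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BCHM10}}]\label{thm-bchm}
Let $(Y,\Theta)$ be a klt pair with $K_Y+\Theta$ big, and let $\pi\colon Y\to Z$ be a surjective morphism. There is a QBC $h\colon Y\dto Y'$ such that $\pi'=\pi\circ h^{-1}$ is a morphism, $K_{Y'}+h_*\Theta$ is $\pi'$-nef, and $N_h(K_Y+\Theta)\ge0$. In particular, $(Y',h_*\Theta)$ is klt.
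\end{theorem}

\begin{theorem}[{\cite[Corollary V.4.9]{Na04}}]\label{thm-nak}
If $(X,\Delta)$ is a klt Calabi--Yau pair, then $K_X+\Delta\sim_\RR0$.
\end{theorem}

Theorem~\ref{thm-nak} serves only to make the hypothesis of Theorem~\ref{thm-main} applicable. The reference treats rational $\Delta$, and the real case follows. Indeed, $K_X+\Delta\equiv0$ is a rational affine condition on the coefficients, so $\Delta$ is a convex combination of rational klt Calabi--Yau boundaries.

\section{Convex geometry}\label{sec-convex}

Let $\Lambda$ be a lattice and $V=\Lambda\otimes\RR$. A \emph{rational polyhedral cone} is the set of nonnegative combinations of finitely many vectors of $\Lambda$. Equivalently, it is cut out by finitely many rational linear inequalities. We write $S^\circ$ for the interior of a subset $S\subset V$. Let $G\subset\GL(\Lambda)$ be any subgroup preserving a cone $C$. A cone $\Sigma\subset C$ is a \emph{fundamental domain} if $G\cdot\Sigma=C$ and $\Sigma^\circ\cap\sigma\Sigma^\circ=\emptyset$ for all $\sigma\in G\setminus\{\id\}$.

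Recall Dickson's lemma \cite{Di13}, which says that monomial ideals are finitely generated: every set $S\subset\ZZ_{\ge0}^r$ has a finite subset $S_0$ such that each element of $S$ is coordinatewise at least some element of $S_0$.

\begin{proposition}[Looijenga]\label{prop-domain}
Let $C\subset V$ be a $G$-invariant convex cone with nonempty interior. Assume that $C$ is a union of rational polyhedral cones and that its closure contains no line. If $C^\circ\subset G\cdot\Pi$ for a rational polyhedral cone $\Pi\subset C$, then the action of $G$ on $C$ has a rational polyhedral fundamental domain.
\end{proposition}

\begin{proof}
\emph{Step 1: the domain.} Fix a norm on $V$ and a closed ball $U$ of positive radius in the interior of the dual cone of $C$. There are $c,c'>0$ with $c|x|\le\eta(x)\le c'|x|$ for all $\eta\in U$ and $x\in C$. If $\sigma\in G$ fixes some $\eta\in U$, then $|\sigma x|\le(c'/c)|x|$ on $C$. Since $C\cap\Lambda$ contains a basis of $V$, only finitely many $\sigma$ do so. The fixed spaces of those $\sigma\ne\id$ are proper subspaces, so they miss some rational point of $U$. After scaling, we get a linear form $\xi$ that is integral on $\Lambda$, nonnegative on $C$, and fixed by no $\sigma\ne\id$. Define the convex cone
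\[
\Sigma:=\{x\in C:\ \xi(x)\le\xi(\sigma x)\text{ for all }\sigma\in G\}.
\]
For $\sigma\ne\id$, the nonzero form $\xi\circ\sigma^{-1}-\xi$ is nonnegative on $\Sigma$ and nonpositive on $\sigma\Sigma$. Hence
\begin{equation}\label{eq-disjoint}
\Sigma^\circ\cap\sigma\Sigma=\emptyset .
\end{equation}

\emph{Step 2: for each rational polyhedral cone $Q\subset C$, there is a rational polyhedral cone $Q'\subset\Sigma$ with $Q\subset G\cdot Q'$.} Let $v_1,\dots,v_r\in\Lambda$ generate $Q$. Apply Dickson's lemma to the vectors
\[
(\xi(\sigma v_1),\dots,\xi(\sigma v_r))\in\ZZ_{\ge0}^r,\qquad\sigma\in G.
\]
We get $\sigma_1,\dots,\sigma_s\in G$ such that $\xi(\sigma x)\ge\min_i\xi(\sigma_ix)$ for all $\sigma\in G$ and $x\in Q$. The rational polyhedral cones
\[
Q_i:=\{x\in Q:\ \xi(\sigma_ix)\le\xi(\sigma_jx)\text{ for }j=1,\dots,s\}
\]
cover $Q$, and $\sigma_iQ_i\subset\Sigma$. Take $Q':=\sum_i\sigma_iQ_i$.

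\emph{Step 3: conclusion.} Step 2 gives $G\cdot\Sigma=C$. It also gives $\Sigma^\circ\ne\emptyset$, because some $Q_i$ has full dimension if $Q$ does. Applying it to $\Pi$, we find
\[
\Sigma^\circ\subset C^\circ\subset G\cdot\Pi'\qquad\text{with}\quad\Pi'\subset\Sigma.
\]
By \eqref{eq-disjoint}, $\Sigma^\circ\subset\Pi'$. As $\Pi'$ is closed and $\Sigma^\circ$ is dense in $\Sigma$, we have $\Sigma=\Pi'$. So $\Sigma$ is a rational polyhedral fundamental domain.
\end{proof}

\section{Chamber decompositions}\label{sec-chambers}

From now on, $(X,\Delta)$ is a klt Calabi--Yau pair of dimension $n$, and good minimal models exist in dimension $n$.

\subsection{Comparing Mori chambers}

Let $f\colon X\dto Y$ be a QBC. Every divisor $D$ equals $f^*f_*D+E_f(D)$. Conversely, if $D\equiv f^*M+E$ with $E$ exceptional for $f$, then $f_*D\equiv M$ and $E_f(D)=E$. It follows that $C_f$ spans $N^1(X)_\RR$, so it has nonempty interior, and that
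\begin{equation}\label{eq-chamber}
C_f=\{D\in\Eff(X):\ f_*D\text{ is nef and }E_f(D)\ge0\}.
\end{equation}
The next lemma says that the chambers containing $D$ are those for which $N_f(D)$ is largest.

\begin{lemma}\label{lem-max}
Let $f\colon X\dto Y$ and $g\colon X\dto Y'$ be QBCs.
\begin{enumerate}
\item If $D\in C_f$, then $N_g(D)\le N_f(D)$, with equality if and only if $D\in C_g$.
\item If $C_g$ meets $C_f^\circ$, then $g\circ f^{-1}$ is an isomorphism. In particular, $C_g=C_f$ and $\Exc(g)=\Exc(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p,q,r$ be the morphisms from a common resolution $W$ to $X,Y,Y'$.

(1) Put $F:=N_f(D)-N_g(D)=r^*g_*D-q^*f_*D$. Since $f_*D$ is nef, $-F$ is $r$-nef. Moreover,
\[
r_*F=r_*N_f(D)=g_*E_f(D)\ge0.
\]
So $F\ge0$ by the negativity lemma. If $D\in C_g$, then $F=0$ by symmetry. If $F=0$, then $g_*D$ is nef and $E_g(D)=E_f(D)\ge0$, so $D\in C_g$.

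(2) By (1), the coefficients of $N_f-N_g$ are linear forms that are nonnegative on $C_f$ and vanish at an interior point. They are therefore zero, that is, $q^*f_*D=r^*g_*D$ for all $D$. Since $f_*$ and $g_*$ are surjective, $q$ and $r$ contract the same curves. The image of $W$ in $Y\times Y'$ is then finite and birational over both factors. By normality it is isomorphic to both.
\end{proof}

\begin{lemma}\label{lem-cover}
\leavevmode
\begin{enumerate}
\item Let $D\in\Eff(X)$. There are a QBC $f\colon X\dto Y$, a surjective morphism $\pi\colon Y\to Z$, and an ample divisor $H$ on $Z$, such that $f_*D\equiv\pi^*H$ and every $P\in\Exc(f)$ has positive coefficient in $E_f(D)$. In particular, $D\in C_f$.
\item For every QBC $f\colon X\dto Y$, we have $f^*\Nefe(Y)\subset\Move(X)$. Moreover, $\Move(X)$ is the union of the chambers $C_\alpha$ with $\alpha$ an SQM.
\end{enumerate}
\end{lemma}

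\begin{proof}
(1) Represent $D$ by an effective divisor, and choose $\eps>0$ such that $(X,\Delta+\eps D)$ is klt. By Theorem~\ref{thm-nak}, $K_X+\Delta+\eps D\sim_\RR\eps D$. So this pair has a good minimal model, and we take it as $f$.

(2) If $A$ is very ample on $Y$, then the divisors $f^*A'$ with $A'\in|A|$ have no common component. So $f^*A\in\Mov(X)$, and the first claim follows by taking limits. In particular, $C_\alpha\subset\Move(X)$ for every SQM $\alpha$.

Conversely, let $D\in\Move(X)$, take $f$ as in (1), and let $P$ be a prime divisor on $X$. The class of a movable Cartier divisor is represented by some $M\ge0$ whose support does not contain $P$, and $E_f(M)\le M$. By linearity and continuity, the coefficient of $P$ in $E_f$ is nonpositive on all of $\Mov(X)$. By (1), $P\notin\Exc(f)$. So $f$ is an SQM.
\end{proof}

\subsection{Chambers along a segment}

\begin{lemma}\label{lem-segment}
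Let $D,B\in\Eff(X)$. There is $\eps>0$ such that every Mori chamber containing $D+\eps B$ also contains $D$.
\end{lemma}

\begin{proof}
Take $f\colon X\dto Y$, $\pi\colon Y\to Z$ and $H$ for $D$ as in Lemma~\ref{lem-cover}(1). Represent $B$ by an effective divisor, and let $A$ be an effective ample divisor on $X$. After scaling down $A$ and $B$, we may assume that $(Y,f_*(\Delta+B+A))$ is klt. Set
\[
L_\delta:=tD+B+\delta A\qquad(0\le\delta\le1),
\]
where $t>0$ is independent of $\delta$ and so large that
\[
tH\cdot\Gamma\ge2n\ \text{ for all curves }\Gamma\subset Z,\qquad
E_f(L_\delta)\ge0\ \text{ for all }\delta\in[0,1].
\]
The first condition can be met because $H$ is a positive combination of ample Cartier divisors. The second can be met because $E_f(D)$ is positive along every member of $\Exc(f)$.

\emph{Step 1: for $0<\delta\le1$, some chamber $C_g$ contains both $D$ and $L_\delta$.} Put $\Theta:=f_*(\Delta+B+\delta A)$. Then $(Y,\Theta)$ is klt and $K_Y+\Theta\equiv f_*(B+\delta A)$ is big. Let $h\colon Y\dto Y'$ and $\pi'\colon Y'\to Z$ be given by Theorem~\ref{thm-bchm}, and put $g:=h\circ f$. Then
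\[
g_*D\equiv\pi'^*H,\qquad g_*L_\delta\equiv K_{Y'}+h_*\Theta+t\pi'^*H .
\]
The first class is nef. The curves $\Gamma_j$ of the cone theorem for $(Y',h_*\Theta)$ are not contracted by $\pi'$, because $K_{Y'}+h_*\Theta$ is $\pi'$-nef. Thus $t\pi'^*H\cdot\Gamma_j\ge2n$, and the second class is nef as well.

Next, $N_g=N_f+N_h\circ f_*$, and
\[
N_h(f_*D)=N_h(\pi^*H)=0,\qquad N_h(f_*L_\delta)=N_h(K_Y+\Theta)\ge0 .
\]
Pushing forward to $X$ gives $E_g(D)=E_f(D)\ge0$ and $E_g(L_\delta)\ge E_f(L_\delta)\ge0$. By \eqref{eq-chamber}, both $D$ and $L_\delta$ lie in $C_g$.

\emph{Step 2: the number $\eps=1/(t+1)$ works.} Suppose that a chamber $C_u$ contains $D+\eps B$, and hence its multiple $L_0+D$. Take $\delta$ and $g$ as in Step 1. Since $A\in C_{\id}$, Lemma~\ref{lem-max}(1) gives $N_g(A)\le N_{\id}(A)=0$. The same lemma then gives
\begin{align*}
N_u(L_\delta)+N_f(D)&\le N_g(L_\delta)+N_g(D)\\
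&=N_g(L_0+D)+\delta N_g(A)\ \le\ N_u(L_0+D).
\end{align*}
Subtracting $N_u(L_0)$, we obtain
\[
\delta N_u(A)+N_f(D)\le N_u(D).
\]
This inequality does not involve $g$, so it can be read on one resolution for all $\delta$. Letting $\delta\to0$ gives $N_f(D)\le N_u(D)$. As $D\in C_f$, Lemma~\ref{lem-max}(1) shows that equality holds and that $D\in C_u$.
\end{proof}

\subsection{From segments to polyhedral cones}

The next argument uses only Lemma~\ref{lem-segment} and the fact that the chambers are convex and cover $\Eff(X)$.

\begin{lemma}\label{lem-sequence}
Let $D,B_1,\dots,B_r\in\Eff(X)$, and write $B(a):=\sum_ia_iB_i$ for $a\in\RR^r$. Let $(a^k)$ be a sequence in $\RR_{\ge0}^r$ tending to $0$. Then some Mori chamber contains $D$ and contains $D+B(a^k)$ for infinitely many $k$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $D$ at once, and pass to subsequences freely. If $a^k=0$ for infinitely many $k$, in particular if $r=0$, then any chamber containing $D$ will do. Otherwise we may assume that $a^k/|a^k|$ converges to some $e\in\RR^r_{\ge0}$. Put
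\[
\lambda_k:=\min\{a^k_i/e_i:\ e_i>0\}.
\]
Then $\lambda_k/|a^k|\to1$. So $\lambda_k\to0$, and we may assume that $\lambda_k>0$. The vectors $b^k:=a^k/\lambda_k-e$ lie in $\RR_{\ge0}^r$ and tend to $0$. Each has a zero coordinate, and we may assume that it is the same coordinate for all $k$.

Take $\eps$ from Lemma~\ref{lem-segment} for $D$ and $B(e)$, and put $D':=D+\eps B(e)$. The induction hypothesis applies to $D'$ and the sequence $(\eps b^k)$. It gives a chamber that contains $D'$ and, for infinitely many $k$, contains
\[
D'+B(\eps b^k)=D+\frac{\eps}{\lambda_k}B(a^k).
\]
By the choice of $\eps$, this chamber contains $D$. By convexity, it contains $D+B(a^k)$ for each of these $k$ with $\lambda_k\le\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-finite}]
Let $B_1,\dots,B_r$ generate $\Pi$. Distinct chambers have disjoint nonempty interiors by Lemma~\ref{lem-max}(2). So we can list all the chambers as $C_1,C_2,\dots$, allowing repetitions. Suppose that no finite set of them covers $\Pi$. For each $k$, choose $a^k\in\RR_{\ge0}^r$ with
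\[
B(a^k)\notin C_1\cup\dots\cup C_k .
\]
The chambers are cones, so we may rescale to get $a^k\to0$. This contradicts Lemma~\ref{lem-sequence} with $D=0$.

Hence $\Pi\subset C_{f_1}\cup\dots\cup C_{f_s}$ for some QBCs $f_1,\dots,f_s$. For any QBC $f$, we have
\[
\Pi\cap C_f=\{D\in\Pi:\ N_f(D)\ge N_{f_i}(D)\text{ for }i=1,\dots,s\}.
\]
Indeed, the inclusion $\subset$ is the inequality of Lemma~\ref{lem-max}(1). The inclusion $\supset$ is its equality case, applied to a chamber $C_{f_i}$ containing $D$. The right-hand side is cut out of $\Pi$ by finitely many rational linear inequalities.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We prove $(1)\Rightarrow(2)\Rightarrow(4)\Rightarrow(3)\Rightarrow(1)$. Recall that $G=\PsAut^*(X,\Delta)$ preserves the lattice of Weil divisor classes and, by \eqref{eq-equiv}, permutes the Mori chambers. The convex cones $\Eff(X)$, $C_f$ and $\Move(X)$ have nonempty interiors, and their closures contain no line. Each is a union of rational polyhedral cones. This holds for $\Eff(X)$ by definition, hence for $C_f$ by Proposition~\ref{prop-finite}, and hence for $\Move(X)$ by Lemma~\ref{lem-cover}(2). So Proposition~\ref{prop-domain} applies to each of them, and in each case it suffices to cover the interior by the translates of one rational polyhedral subcone.

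\subsection{From the movable cone to the effective cone}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Write $\Move(X)=G\cdot\Pi$, where $\Pi$ is generated by rational classes $v_1,\dots,v_r$. For $I\subset\{1,\dots,r\}$, put $v_I:=\sum_{i\in I}v_i$. Choose a rational polyhedral cone $Q$ with $\Pi\subset Q\subset\Eff(X)$ whose interior contains each of the finitely many $v_I$ that are big. Then
\begin{equation}\label{eq-thick}
\Pi\cap\Bigc(X)\subset Q^\circ .
\end{equation}
Indeed, let $M=\sum_{i\in I}a_iv_i$ be big, with all $a_i>0$. For large $c$ we have $cv_I\in M+\Pi$, so $v_I$ is big. We also have $cM\in v_I+\Pi\subset Q^\circ$.

By Proposition~\ref{prop-finite}, finitely many chambers $C_{f_1},\dots,C_{f_s}$ cover $Q$. Define the rational polyhedral cone
\[
\widetilde\Pi:=\Pi+\sum_{i=1}^s\ \sum_{P\in\Exc(f_i)}\RR_{\ge0}[P]\ \subset\ \Eff(X).
\]
It suffices to show that every big class $D$ lies in $G\cdot\widetilde\Pi$. Choose a chamber $C_f$ containing $D$. The class $M:=f^*f_*D$ is big, and it lies in $C_f\cap\Move(X)$ by Lemma~\ref{lem-cover}(2). For $\gamma\in\PsAut(X,\Delta)$, replacing $(D,f)$ by $(\gamma^*D,f\gamma)$ replaces $M$ by $\gamma^*M$. So we may assume that $M\in\Pi$.

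By \eqref{eq-thick}, the chamber $C_f$ now meets the open set $Q^\circ$, and hence so does $C_f^\circ$. Thus $C_f^\circ$ meets some $C_{f_i}$, and $\Exc(f)=\Exc(f_i)$ by Lemma~\ref{lem-max}(2). Therefore $D=M+E_f(D)\in\widetilde\Pi$.
\end{proof}

\subsection{From the effective cone to its chambers}

\begin{proof}[Proof of $(2)\Rightarrow(4)$]
Write $\Eff(X)=G\cdot\Pi$ with $\Pi$ rational polyhedral, and cover $\Pi$ by chambers $C_{f_1},\dots,C_{f_s}$. Fix a QBC $f$. Let $J$ be the set of indices $i$ such that $C_{f_i}$ is in the $G$-orbit of $C_f$. For $i\in J$, choose $\sigma_i\in G$ with $\sigma_iC_{f_i}=C_f$. By Proposition~\ref{prop-finite},
\[
\Pi_f:=\sum_{i\in J}\sigma_i(\Pi\cap C_{f_i})
\]
is a rational polyhedral subcone of $C_f$. Any $D\in C_f^\circ$ lies in $\sigma(\Pi\cap C_{f_i})$ for some $\sigma\in G$ and some $i$. By Lemma~\ref{lem-max}(2), $\sigma C_{f_i}=C_f$. Thus $i\in J$, the element $\sigma\sigma_i^{-1}$ belongs to $G_f$, and $D\in\sigma\sigma_i^{-1}\Pi_f$. So $C_f^\circ\subset G_f\cdot\Pi_f$, which proves (4a).

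We have also shown that $J\ne\emptyset$ for every $f$, so the chambers form finitely many $\PsAut(X,\Delta)$-orbits. They also form finitely many orbits under the finite index subgroup that preserves each component of $\Delta$. Suppose that $C_g=\gamma^*C_f=C_{f\gamma}$ with $\gamma$ in this subgroup. By Lemma~\ref{lem-max}(2), the map $g\circ(f\gamma)^{-1}$ is an isomorphism. It sends $(f\gamma)_*\Delta=f_*\Delta$ to $g_*\Delta$. This proves (4b).
\end{proof}

\subsection{From the chambers back to the movable cone}

\begin{proof}[Proof of $(4)\Rightarrow(3)\Rightarrow(1)$]
Let $\alpha\colon X\dto X'$ be an SQM and let $\gamma\in\PsAut(X,\Delta)$. By \eqref{eq-equiv} and Lemma~\ref{lem-max}(2), $\gamma^*$ preserves $C_\alpha$ exactly when $\alpha\gamma\alpha^{-1}$ is an automorphism of $X'$. So the stabilizer of $C_\alpha$ in $\PsAut(X,\Delta)$ is $\alpha^{-1}\Aut(X',\alpha_*\Delta)\,\alpha$. The rational linear isomorphism $\alpha^*$ therefore identifies the action of $\Aut^*(X',\alpha_*\Delta)$ on $\Nefe(X')$ with that of $G_\alpha$ on $C_\alpha$. Hence (3) is statement (4) restricted to SQMs, and $(4)\Rightarrow(3)$.

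Now assume (3). Choose SQMs $\alpha_i\colon X\dto X_i$, for $1\le i\le s$, representing the isomorphism classes in (3b). By (3a), there are rational polyhedral cones $\Sigma_i$ with $G_{\alpha_i}\cdot\Sigma_i=C_{\alpha_i}$. Their sum $\Pi$ is a rational polyhedral subcone of $\Move(X)$. For any SQM $\alpha\colon X\dto X'$, there is an isomorphism of pairs $\phi\colon X'\to X_i$ for some $i$. Then $\gamma:=\alpha_i^{-1}\phi\alpha$ belongs to $\PsAut(X,\Delta)$, and
\[
C_\alpha=C_{\alpha_i\gamma}=\gamma^*C_{\alpha_i}\subset G\cdot\Pi .
\]
By Lemma~\ref{lem-cover}(2), $G\cdot\Pi=\Move(X)$. This proves (1) and completes the proof of Theorem~\ref{thm-main}.
\end{proof}

\begin{remark}
Li and Zhao \cite[Conjecture 1.2]{LZ22} introduced a further condition. In the form given in \cite[Theorem 6.1]{GLSW24}, it asks for a polyhedral cone $\Pi\subset\Eff(X)$ with $\Mov(X)^\circ\subset G\cdot\Pi$. Its equivalence with (1)--(4) also follows from the arguments above. It is clearly implied by (1). Conversely, we may enlarge $\Pi$ to make it rational. The proof of $(2)\Rightarrow(4)$ uses only the inclusion $C_f^\circ\subset G\cdot\Pi$ for the chambers under consideration. This inclusion now holds for all SQMs, so we obtain (3).
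\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[Bi11]{Bi11} C.~Birkar, \emph{On existence of log minimal models II}, J. Reine Angew. Math. \textbf{658} (2011), 99--113.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CL14]{CL14} P.~Cascini and V.~Lazi\'c, \emph{On the number of minimal models of a log smooth threefold}, J. Math. Pures Appl. \textbf{102} (2014), 597--616.

\bibitem[CLLZ25]{CLLZ25} S.~R. Choi, X.~Li, Z.~Li and C.~Zhou, \emph{On the Morrison--Kawamata dream space and its applications}, arXiv:2512.01516.

\bibitem[Di13]{Di13} L.~E. Dickson, \emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors}, Amer. J. Math. \textbf{35} (1913), 413--422.

\bibitem[Fu11]{Fu11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

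\bibitem[GLSW24]{GLSW24} C.~Gachet, H.-Y. Lin, I.~Stenger and L.~Wang, \emph{The effective cone conjecture for Calabi--Yau pairs}, arXiv:2406.07307. Statement numbers refer to the revised arXiv version.

\bibitem[HX13]{HX13} C.~D. Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[HK00]{HK00} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[KKL12]{KKL12} A.-S. Kaloghiros, A.~K\"uronya and V.~Lazi\'c, \emph{Finite generation and geography of models}, arXiv:1202.1164.

\bibitem[Ka97]{Ka97} Y.~Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997), 665--687.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

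\bibitem[LZ22]{LZ22} Z.~Li and H.~Zhao, \emph{On the relative Morrison--Kawamata cone conjecture}, arXiv:2206.13701.

\bibitem[Lo14]{Lo14} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. \textbf{150} (2014), 1939--1962.

\bibitem[Mo93]{Mo93} D.~R. Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque \textbf{218} (1993), 243--271.

\bibitem[Na04]{Na04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem[Sh96]{Sh96} V.~V. Shokurov, \emph{3-fold log models}, J. Math. Sci. \textbf{81} (1996), 2667--2699.

\bibitem[SC11]{SC11} V.~V. Shokurov and S.~R. Choi, \emph{Geography of log models: theory and applications}, Cent. Eur. J. Math. \textbf{9} (2011), 489--534.

\bibitem[To10]{To10} B.~Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010), 241--263.

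\bibitem[Xu24]{Xu24} F.~Xu, \emph{On the cone conjecture for pairs of large Kodaira dimension}, arXiv:2405.20899.

\end{thebibliography}

\end{document}
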